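# Krull–Gabriel dimension and Cantor–Bendixson rank for Cohen–Macaulay modules over hypersurface singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puninski proved that the Cohen–Macaulay part of the Ziegler spectrum of the $A_\infty$ curve singularity has Cantor–Bendixson rank $2$, and conjectured the value $2d$ in dimension $d$. We compute this rank, and the Krull–Gabriel dimension, for every complete hypersurface singularity of dimension $d\ge1$ over an algebraically closed field of characteristic not $2$. Both equal $d$ in finite Cohen–Macaulay type, both equal $d+1$ for $A_\infty$ and $D_\infty$, and both are undefined in all other cases. For $A_\infty$ and $D_\infty$ we classify the points of the spectrum and find the rank of each.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $\neq2$, and
$$R=k[[x_0,\dots,x_d]]/(f),\qquad d\ge1,\quad 0\ne f\in(x_0,\dots,x_d)^2,$$
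with maximal ideal $\mathfrak m$. Let $\mathcal C$ be the category of finitely generated maximal Cohen–Macaulay (MCM) modules and $\mathcal T$ its stable category. Let $\mathrm{Zg_{CM}}(R)$ be the closure of the set of indecomposable objects of $\mathcal C$ in the Ziegler spectrum of $R$. For $d=1$ this is the space studied in [Pu].

Let $\mathcal A$ and $\mathcal S$ be the categories of finitely presented covariant additive functors on $\mathcal C$ and on $\mathcal T$. The duality $\operatorname{Hom}(-,R)$ identifies them with their contravariant versions. We write KG for Krull–Gabriel dimension and CB for Cantor–Bendixson rank. The value $\infty$ means that the invariant is not any ordinal. The invariant $\operatorname{KG}\mathcal A$ is also the m-dimension of the lattice of pp-formulas of the theory of $\mathcal C$ [Pr, §13.2].

The two non-isolated singularities of countable type are
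$$A_\infty:\ x_1^2+\dots+x_d^2,\qquad D_\infty:\ x_0x_1^2+x_2^2+\dots+x_d^2 .$$

### Previous results

* Puninski [Pu] classified the points for $A_\infty$ with $d=1$ and proved $\operatorname{CB}\mathrm{Zg_{CM}}(R)=\operatorname{KG}\mathcal A=2$. He conjectured that both equal $2d$ for $A_\infty$ in dimension $d$. Los and Puninski [LP] treated $D_\infty$ with $d=1$, where the value is again $2$.
* Bird [Bi] extended Knörrer periodicity to non-flat pure-injective Gorenstein flat modules. This transports the non-flat points from $d=1$ to odd $d$.
* Hiramatsu [Hi] proved that $\operatorname{KG}\mathcal S=0$ exactly in finite CM type, and that $\operatorname{KG}\mathcal S=2$ for $A_\infty$ and $D_\infty$ in all dimensions.
* For the remaining hypersurfaces, the best general bound I know is due to Hiramatsu and Yoshino [HY]. Their results on orders give $\operatorname{KG}\mathcal S\geq2$ whenever $R$ is non-isolated or has uncountable CM type.

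### Results

**Theorem A.** *The invariants of $R$ are as follows.*

| $R$ | $\operatorname{KG}\mathcal A=\operatorname{CB}\mathrm{Zg_{CM}}(R)$ | $\operatorname{KG}\mathcal S$ |
|---|---|---|
| finite CM type | $d$ | $0$ |
| $A_\infty$ or $D_\infty$ | $d+1$ | $2$ |
| every other hypersurface | $\infty$ | $\infty$ |

The value $d+1$ for $d\ge2$ and the entire last row are new. The first row is elementary, and the entries $0$ and $2$ are Hiramatsu's. In particular, **Puninski's conjecture is false for every $d\ge2$.** For uncountable $k$, Theorem A and [BGS] show that each of the three invariants is defined if and only if $R$ has finite or countable CM type.

For the second theorem put $\mathfrak p=(x_1,\dots,x_d)$, and define $(a,b)$ by

| | $d$ odd | $d$ even |
|---|---|---|
| $A_\infty$ | $(1,1)$ | $(2,2)$ |
| $D_\infty$ | $(2,1)$ | $(1,1)$ |

**Theorem B.** *Let $R$ be of type $A_\infty$ or $D_\infty$. The points of $\mathrm{Zg_{CM}}(R)$ are exactly the following.*

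1. *The indecomposable MCM modules that are free on the punctured spectrum. They have rank $0$.*
2. *The $a$ remaining indecomposable MCM modules, and $a$ infinitely generated "Prüfer" points constructed in §3. They have rank $1$.*
3. *The $b$ non-free indecomposable summands of the modules $M\otimes_R\widehat{R_{\mathfrak p}}$ with $M\in\mathcal C$. They have rank $2$.*
4. *The modules $\widehat{R_{\mathfrak q}}$ for primes $\mathfrak q\neq\mathfrak m$. The rank of $\widehat{R_{\mathfrak q}}$ is $1+\dim R/\mathfrak q$.*

For $A_\infty$ and $d=1$ this is Puninski's list.

Sections 2 and 3 prove Theorem B and the first two rows of Theorem A. The main step is to identify the Krull–Gabriel filtration with the filtration by dimension of support, shifted by one. Sections 4–8 prove the last row by constructing dense chains of compact open sets.

## 2. Functors and spectra

Let $\mathcal B$ be an essentially small abelian category. Put $\mathcal B_{-1}=0$, and let $\mathcal B_n$ consist of the objects of finite length in $\mathcal B/\mathcal B_{n-1}$. Continue transfinitely. Then $\operatorname{KG}\mathcal B$ is the least $\alpha$ with $\mathcal B_\alpha=\mathcal B$.

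We use the following standard facts about the Ziegler spectrum $\operatorname{Zg}\mathcal B$; see [He], [Kr] and [Pr, §§5.3, 13.2].

**(Z1)** The sets $O(F)=\{N: F(N)\ne0\}$, for $F\in\mathcal B$, form a basis of compact open sets. The map $\mathcal U\mapsto\bigcup_{F\in\mathcal U}O(F)$ is an isomorphism from the lattice of Serre subcategories to the lattice of open sets. The complement of the open set of $\mathcal U$ is $\operatorname{Zg}(\mathcal B/\mathcal U)$.

**(Z2)** If $\operatorname{KG}\mathcal B$ is defined, it equals $\operatorname{CB}\operatorname{Zg}\mathcal B$. The $n$-th Cantor–Bendixson derivative then consists of the points killed by $\mathcal B_{n-1}$. The points of rank $n$ correspond bijectively to the simple objects of $\mathcal B/\mathcal B_{n-1}$. The point of a simple object $F$ is the only point of that derivative on which $F$ is nonzero.

The category $\mathcal C$ is covariantly finite in $\operatorname{mod}R$: to approximate $L$, dualize an MCM approximation of $\operatorname{Hom}(L,R)$. Hence the definable class generated by $\mathcal C$ is the class $\varinjlim\mathcal C$ of direct limits, its category of pp-pairs is $\mathcal A$, and $\operatorname{Zg}\mathcal A=\mathrm{Zg_{CM}}(R)$ [CB, Kr].

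Functors in $\mathcal A$ extend to $\varinjlim\mathcal C$ by commuting with direct limits, and evaluation is exact. Finitely generated subfunctors of objects of $\mathcal A$ lie in $\mathcal A$. We identify $\mathcal S$ with the Serre subcategory $\{F:F(R)=0\}$.

The simple functors on $\mathcal C$ are $S_M=\operatorname{Hom}(M,-)/\operatorname{rad}(M,-)$ with $M$ indecomposable, and $S_M$ vanishes on all other indecomposables. The simple objects of $\mathcal A$ are the finitely presented $S_M$. Thus $F\in\mathcal A_0$ if and only if $\sum_M\operatorname{length}F(M)<\infty$, where $M$ runs over the indecomposables.

For $i\geq 0$ define the Serre subcategory
$$\mathcal D_i=\{F\in\mathcal A:\ \dim F(M)\le i\text{ for all }M\in\mathcal C\}.$$
If $F$ is a quotient of $\operatorname{Hom}(M,-)$, then $\operatorname{ann}F=\operatorname{ann}F(M)$. So $F\in\mathcal D_i$ if and only if $\dim R/\operatorname{ann}F\le i$.

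**Lemma 2.1.** *Suppose $G\in\mathcal C$ satisfies $M_{\mathfrak q}\in\operatorname{add}G_{\mathfrak q}$ for all $M\in\mathcal C$ and all primes $\mathfrak q\ne\mathfrak m$. Then for $i\ge1$ every object of $\mathcal D_i/\mathcal D_{i-1}$ has finite length.*

*Proof.* Localizing a presentation of $F$ shows that $F(G)_{\mathfrak q}=0$ implies $F(M)_{\mathfrak q}=0$ for all $M$. Therefore
$$F\mapsto\sum_{\dim R/\mathfrak q=i}\operatorname{length}F(G)_{\mathfrak q}$$
is a finite additive function on $\mathcal D_i$ that vanishes exactly on $\mathcal D_{i-1}$. ∎

**Proposition 2.2.** *We have $\operatorname{KG}\mathcal A\ge d$, with equality if and only if $R$ has finite CM type.*

*Proof.* Take a system of parameters $t_1,\dots,t_d$ and put $Q_i(M)=M/(t_1,\dots,t_i)M$. For every $n$,
$$t_{i+1}^nQ_i/t_{i+1}^{n+1}Q_i\cong Q_{i+1}.$$
So $Q_{i+1}\notin\mathcal A_j$ implies $Q_i\notin\mathcal A_{j+1}$. The functor $Q_d$ is nonzero on every indecomposable. Hence $\operatorname{KG}\mathcal A\ge d$, and $\operatorname{KG}\mathcal A\ge d+1$ in infinite type.

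In finite type $\mathcal D_0=\mathcal A_0$. Lemma 2.1 then gives $\mathcal A=\mathcal D_d\subseteq\mathcal A_d$. ∎

## 3. The singularities $A_\infty$ and $D_\infty$

In this section $y=x_0$ and $f=y^\varepsilon x_1^2+x_2^2+\dots+x_d^2$ with $\varepsilon\in\{0,1\}$. The singular locus is $\{\mathfrak p,\mathfrak m\}$. We identify $\mathcal T$ with the singularity category and with the homotopy category of matrix factorizations [Bu, Ei]. In particular $[2]\cong\mathrm{id}$. Here "graded" means $\mathbb Z/2$-graded.

### 3.1. The stable category

We first recover the known classification of MCM modules ([BGS]; compare [AIT]) in a form that also controls morphisms.

**Lemma 3.1.** *The category $\mathcal T$ has a thick generator $X$ whose graded endomorphism ring $\Lambda$ is finite free over $k[[y]]$ and has the following property. There is a homogeneous normal element $\pi$, with $\pi=y$ or $\pi^2=-y$, such that $\Lambda/\pi$ is a graded division ring with even part $k$.*

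*The odd part of $\Lambda/\pi$ is nonzero exactly when $a=1$. The odd part of $\Lambda[y^{-1}]$ is nonzero exactly when $b=1$.*

*Proof.* Knörrer's equivalence [Kn] is $k[[y]]$-linear, so we may assume $d\le2$. The singularity category is generated by the modules $R/\mathfrak q$ with $\mathfrak q$ singular [Sc]. Since $k$ is the cone of $y$ on $R/\mathfrak p$, the module $R/\mathfrak p$ is a generator.

Write $f=\sum c_ix_i^2$. Then $R/\mathfrak p$ is represented by the Koszul factorization with differential $\sum x_i(\iota_i+c_ie_i)$, where $e_i$ is exterior multiplication and $\iota_i$ is contraction. Its entries lie in $\mathfrak p$. Its endomorphism cohomology is therefore $k[[y]]$-free on the products of distinct elements $\theta_i=\iota_i-c_ie_i$. These anticommute and satisfy $\theta_i^2=-c_i$. This is the usual Clifford algebra computation; compare [Dy].

For $D_\infty$ take $X=R/\mathfrak p$ and $\pi=\theta_1$. For $A_\infty$ with $d=1$ take $X=R/\mathfrak p$ and $\pi=y$.

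For $A_\infty$ with $d=2$ write $f=uv$ and take $X=R/(u)$. It generates, because $R/\mathfrak p$ is the cone of $v$ on $X$. Here $\Lambda=k[[y]]$ is even, and we take $\pi=y$. All the assertions can now be read off. ∎

The nonzero graded one-sided ideals of $\Lambda$ are the $\pi^n\Lambda$. As over a discrete valuation ring, every finitely generated graded module is a sum of shifts of $\Lambda$ and of the $\Lambda/\pi^n$. Put
$$\Phi(M)=\mathcal T(X,M)\oplus\mathcal T(X,M[1]).$$

**Lemma 3.2.** *The functor $\Phi$ from $\mathcal T$ to finitely generated graded $\Lambda$-modules is full and essentially surjective, and it reflects isomorphisms.*

*Proof.* It reflects isomorphisms because $X$ generates. A graded module has a free resolution of length one, and this is the image of a morphism $X_1\to X_0$ in $\operatorname{add}(X\oplus X[1])$. The cone of that morphism realizes the module.

If the module is $\Phi(M)$, the augmentation gives a map from the cone to $M$. This map is an isomorphism after applying $\Phi$, hence an isomorphism. Finally, a map $\Phi(M)\to\Phi(M')$ gives a morphism $X_0\to M'$ that vanishes on $X_1$, and so factors through $M$. ∎

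Thus the non-free indecomposable MCM modules are $X^i$ and $Y_n^i$, for $i\in\mathbb Z/a$ and $n\ge1$, where
$$\Phi(X^i)=\Lambda[i],\qquad \Phi(Y^i_n)=(\Lambda/\pi^n)[i].$$
The module $Y_n^i$ is a cone of $\pi^n$, so it is free on the punctured spectrum. The module $X^i$ is not free at $\mathfrak p$. Lemma 2.1 therefore applies with $G=R\oplus\bigoplus_iX^i$.

### 3.2. The Krull–Gabriel filtration

Let $\mathrm{Top}^i$ and $\mathrm{Soc}^i$ be the degree $i$ parts of the cokernel and the kernel of $\pi$ on $\Phi$. These functors lie in $\mathcal S$. Up to isomorphism they depend only on $i\bmod a$.

**Lemma 3.3.**

1. *$\mathrm{Top}^i$ and $\mathrm{Soc}^i$ are simple in $\mathcal A/\mathcal A_0$.*
2. *$S_R$ and all $S_{Y_n^i}$ are finitely presented, and $S_{X^i}$ is not. In particular $\mathcal A_0$ kills $X^i$.*
3. *Modulo $\mathcal A_0$, every $F\in\mathcal D_0$ has finite length, with composition factors among those in (1).*

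*Proof.* (1) Both functors have dimension at most one on each indecomposable, so their subfunctors are determined by their supports.

The support of $\mathrm{Top}^i$ is $\{X^i,Y_1^i,Y_2^i,\dots\}$. A morphism between these objects is nonzero on $\mathrm{Top}^i$ exactly when it is surjective on $\Phi$. By Lemma 3.2, the proper nonzero subfunctors therefore have support $\{Y_1^i,\dots,Y_n^i\}$ for some $n$, or $\{Y_n^i:n\ge1\}$. Only the last one is not finitely generated. So $\mathrm{Top}^i$ has infinite length, and all its proper subobjects in $\mathcal A$ have finite length.

The support of $\mathrm{Soc}^i$ consists of one shift $Z_n^i$ of $Y_n^0$ for each $n$. A morphism between these is nonzero on $\mathrm{Soc}^i$ exactly when it is injective on $\Phi$. The nonzero subfunctors therefore have supports $\{Z_m^i:m\ge n\}$. So $\mathrm{Soc}^i$ has infinite length, and all its proper quotients have finite length.

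(2) The list of subfunctors of $\mathrm{Top}^i$ gives the claims about $S_{Y_n^i}$ and $S_{X^i}$. If $M\to\mathfrak m$ is an MCM approximation, then $M\to R$ is right almost split. Its dual is left almost split and gives a finite presentation of $S_R$.

(3) A nonzero element of $F(R)$ generates a subfunctor that has $S_R$ as a quotient. By induction on the length of $F(R)$, we may therefore assume $F\in\mathcal S$.

Since $F$ is killed by some $y^n$, it is a quotient of a finite sum of functors $\mathcal T(X^i,-)/y^n$ and $\mathcal T(Y_m^i,-)$. The first is a homogeneous part of the cokernel of a power of $\pi$ on $\Phi$. The second is an extension of homogeneous parts of the kernel and the cokernel of $\pi^m$ on $\Phi$. All of these have finite filtrations by subquotients of the $\mathrm{Top}^j$ and $\mathrm{Soc}^j$. ∎

**Theorem 3.4.** *For every $i\ge0$ we have $\mathcal A_{i+1}=\mathcal D_i$.*

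*Proof.* Lemmas 3.3(3) and 2.1 give $\mathcal D_i\subseteq\mathcal A_{i+1}$. We prove by induction on $i\ge1$ that $F\notin\mathcal D_{i-1}$ implies $F\notin\mathcal A_i$.

Choose a prime $\mathfrak q$ with $\dim R/\mathfrak q=i$ and $F(G)_{\mathfrak q}\ne0$. Choose $t\in\mathfrak m\setminus\mathfrak q$, and put $F_n=t^nF/t^{n+1}F$. It suffices to show that $F_n\notin\mathcal A_{i-1}$ for all $n$.

By Nakayama's lemma, whenever $F(M)_{\mathfrak q}\ne0$ the support of $F_n(M)$ contains $V(\mathfrak q+tR)$. This set has dimension $i-1$. For $i\ge2$ the induction hypothesis now applies.

Let $i=1$. If $F(X^j)_{\mathfrak q}\neq0$ for some $j$, then $F_n(X^j)\ne0$, and $F_n\notin\mathcal A_0$ by Lemma 3.3(2). Otherwise $F(R)_{\mathfrak q}\neq0$. For each $m$, the localizations at $\mathfrak q$ of $Y_m^0$ and of its syzygy $Y_m^1$ are free and are not both zero. Hence $F_n$ is nonzero on infinitely many indecomposables, and again $F_n\notin\mathcal A_0$. ∎

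Since $\mathcal D_{d-1}\ne\mathcal D_d=\mathcal A$, we obtain
$$\operatorname{KG}\mathcal A=\operatorname{CB}\mathrm{Zg_{CM}}(R)=d+1.$$
Also $\mathcal S\subseteq\mathcal D_1$ and $\mathcal T(X,-)\notin\mathcal D_0$. This recovers $\operatorname{KG}\mathcal S=2$.

### 3.3. Proof of Theorem B

We apply (Z2). The points of rank $0$ are given by Lemma 3.3(2).

*Rank $1$.* By Theorem 3.4 and Lemma 3.3, the simple objects of $\mathcal A/\mathcal A_0$ are the $\mathrm{Top}^i$ and $\mathrm{Soc}^i$. Choose homomorphisms $Z_n^i\to Z_{n+1}^i$ that are injective on $\Phi$, and let $P^i$ be their direct limit. Each simple functor is nonzero on at most one term, so $\mathcal A_0$ kills $P^i$. For $i,j\in\mathbb Z/a$ we have
$$\dim\mathrm{Top}^j(X^i)=\dim\mathrm{Soc}^j(P^i)=\delta_{ij},\qquad \mathrm{Soc}^j(X^i)=\mathrm{Top}^j(P^i)=0.$$
So these $2a$ simple objects are pairwise non-isomorphic. The point of $\mathrm{Top}^i$ is $X^i$.

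We call the point of $\mathrm{Soc}^i$ the $i$-th *Prüfer point*. It is a summand of the pure-injective hull of $P^i$, because $P^i$ opens this minimal pair. It is infinitely generated, because all finitely generated points have already been listed.

*Higher ranks.* Let $\dim R/\mathfrak q=i\ge1$, and let $N$ be an indecomposable summand of the $\widehat{R_{\mathfrak q}}$-module $G\otimes\widehat{R_{\mathfrak q}}$. It lies in $\varinjlim\mathcal C$ because $\widehat{R_{\mathfrak q}}$ is flat. It is Matlis reflexive over $\widehat{R_{\mathfrak q}}$, hence pure-injective over $R$.

By continuity, $R$-linear maps between finitely generated $\widehat{R_{\mathfrak q}}$-modules are $\widehat{R_{\mathfrak q}}$-linear. Moreover, $R\setminus\mathfrak q$ is the set of elements acting invertibly on $N$. So the pairs $(\mathfrak q,N)$ give distinct points. The point $N$ is killed by $\mathcal D_{i-1}$, but not by the functor $-\otimes R/\mathfrak q\in\mathcal D_i$. Its rank is therefore $i+1$.

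Conversely, let $F$ be simple modulo $\mathcal A_i$, with $i\ge1$. Then $F\in\mathcal D_i\setminus\mathcal D_{i-1}$. So for some $\mathfrak q$ with $\dim R/\mathfrak q=i$,
$$F(G\otimes\widehat{R_{\mathfrak q}})=F(G)\otimes\widehat{R_{\mathfrak q}}\neq0.$$
By (Z2), the point of $F$ is one of the modules $N$ above.

For $\mathfrak q\ne\mathfrak p$, the module $G\otimes\widehat{R_{\mathfrak q}}$ is free. The graded stable endomorphism ring of $X^0\otimes\widehat{R_{\mathfrak p}}$ is the graded division ring $\Lambda[y^{-1}]$. So this module has exactly one non-free indecomposable summand, and that summand is isomorphic to its shift exactly when $b=1$. This proves Theorem B. ∎

## 4. A criterion for undefined rank

Call a space *weakly scattered* if every nonempty closed subset contains a minimal nonempty relatively open subset. Equivalently, its $T_0$-quotient has a Cantor–Bendixson rank. This property depends only on the lattice of open sets, and it passes to open and to closed subsets.

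If $\operatorname{Zg}\mathcal B$ is not weakly scattered, then $\operatorname{CB}\operatorname{Zg}\mathcal B=\infty$, and $\operatorname{KG}\mathcal B=\infty$ by (Z2). We call $f$ *unranked* if $\mathrm{Zg_{CM}}(R)$ is not weakly scattered.

Let $\mathbb D$ be the set of dyadic rationals in $[0,1]$.

**Lemma 4.1.** *Suppose there are $H\in\mathcal A$, modules $M_r\in\mathcal C$ and nonzero submodules $T_r\subseteq H(M_r)$, for $r\in\mathbb D$, such that*
$$\sum_{\varphi:M_r\to M_s}H(\varphi)(T_r)=\begin{cases}T_s,&r\le s,\\0,&r>s.\end{cases}$$
*Then $f$ is unranked.*

*Proof.* Let $F_r\subseteq H$ be the subfunctor generated by $T_r$. It is finitely generated, so it lies in $\mathcal A$. Let $Z$ be the closure of the set of indecomposable summands of all the $M_t$.

For $r<s$, the functor $(F_r+F_s)/F_r$ vanishes on every $M_t$, hence on $Z$. So the compact open subsets $U_r=O(F_r)\cap Z$ of $Z$ satisfy $U_s\subseteq U_r$. The inclusion is strict, since $F_r(M_r)\ne0=F_s(M_r)$.

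Suppose that $Z$ is weakly scattered, and pass to its $T_0$-quotient. Each $U_r\setminus U_s$ with $r<s$ is nonempty and compact. Therefore the ranks of its points have a maximum, attained at finitely many points. Choose $r<s$ so that this maximum $\alpha$ is least, and say it is attained at $m$ points.

Dividing $[r,s]$ into $m+1$ intervals partitions $U_r\setminus U_s$ into $m+1$ sets of the same kind. By minimality, each of them contains a point of rank $\alpha$. This is a contradiction. ∎

**Lemma 4.2.**

1. *$f$ is unranked if and only if $\operatorname{Zg}\mathcal S$ is not weakly scattered.*
2. *If $z$ is a new variable, then $f$ is unranked if and only if $f+z^2$ is.*

*Proof.* (1) Evaluation at $R$ is a faithful exact functor $\mathcal A/\mathcal S\to\operatorname{mod}R$. So $\mathcal A/\mathcal S$ is noetherian, its Krull–Gabriel dimension is defined, and its spectrum is weakly scattered. A space is weakly scattered if and only if an open subset and its complement both are. Now use (Z1).

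(2) We first prove a topological claim.

*Claim. A space with a continuous involution $\sigma$ is weakly scattered if and only if every nonempty invariant closed set contains a minimal nonempty invariant relatively open set.*

If $V$ is minimal open in an invariant closed set, then $V\cup\sigma V$ is minimal invariant. Conversely, let $Z\neq\emptyset$ be closed, and let $W$ be minimal invariant open in $Z\cup\sigma Z$. Every proper nonempty open $V\subset W$ satisfies $V\cup\sigma V=W$ and $V\cap\sigma V=\emptyset$. So no such $V$ strictly contains another. Hence the nonempty set $W\cap Z$ has a minimal nonempty open subset. This proves the claim.

Apply the claim to the shift. It shows that weak scatteredness of $\operatorname{Zg}\mathcal S$ depends only on the lattice of shift-invariant Serre subcategories of $\mathcal S$.

Let $R',\mathcal T',\mathcal S'$ belong to $f+z^2$, so that $R=R'/(z)$. Restriction $i_*:\mathcal T\to\mathcal T'$ and derived reduction $i^*:\mathcal T'\to\mathcal T$ satisfy $i^*\dashv i_*\dashv i^*[-1]$. Both have left adjoints, so precomposition gives exact functors $u:\mathcal S'\to\mathcal S$ and $v:\mathcal S\to\mathcal S'$. These commute with the shift.

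As in [Kn], the natural triangles
$$N\to i_*i^*N\to N[1]\to N[1],\qquad M[1]\to i^*i_*M\to M\to M[2]$$
split. The first connecting map is, up to sign, $z=\frac12\partial_z(f+z^2)$, which annihilates $\mathcal T'$. The second is the Eisenbud operator of $z$. It vanishes because a matrix factorization of $f$ squares to $-z^2$ over $R'$.

Thus $uv(F)$ is an extension of $F$ and its shift, and the same holds for $vu(F')$. Taking preimages under $u$ and $v$ therefore gives inverse isomorphisms between the lattices of shift-invariant Serre subcategories. ∎

## 5. A dense family of bundles on a plane cubic

We use the dyadic family of exceptional bundles on $\mathbb P^2$, due to Drézet–Le Potier [DL] and Gorodentsev–Rudakov [GR]. We include the construction, following Bondal's argument [Bo], because we also need it in positive characteristic. We say that $A$ *generates* $B$ if $B$ is a quotient of some $A^n$.

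A bundle $E$ is *exceptional* if $\operatorname{RHom}(E,E)=k$. A pair $(A,B)$ of exceptional bundles is exceptional if $\operatorname{RHom}(B,A)=0$. For any cubic divisor $\Gamma\subset\mathbb P^2$, Serre duality then gives
$$\operatorname{End}(E|_\Gamma)=k,\qquad \operatorname{RHom}(A,B)=\operatorname{RHom}_\Gamma(A|_\Gamma,B|_\Gamma).\tag{5.1}$$
Simple bundles on a smooth cubic are semistable. So if the slopes satisfy $\mu(A)<\mu(B)$, then $\operatorname{RHom}(A,B)$ is concentrated in degree $0$.

A *triad* is a full exceptional triple of bundles $(A,B,C)$ with
$$\mu(A)<\mu(B)<\mu(C)<\mu(A)+3.$$
If $(A,B,C)$ is a triad, so are $(C(-3),A,B)$ and $(C^*,B^*,A^*)$.

**Lemma 5.1.** *For a triad $(A,B,C)$ there is a triad $(A,L,B)$ with exact sequences*
$$0\to L\to B^m\to C\to0,\qquad 0\to C(-3)\to A^n\to L\to0.$$

*Proof.* Define mutations by the triangles
$$L\to\operatorname{Hom}(B,C)\otimes B\to C,\qquad L'\to\operatorname{RHom}(A,L)\otimes A\to L.$$
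Then $(A,L,B)$ and $(L',A,B)$ are full exceptional triples. Both $L'$ and $C(-3)$ are exceptional generators of $\langle A,B\rangle^\perp$, and $\operatorname{RHom}(C,-)$ takes the value $k[-2]$ on both. Hence $L'\cong C(-3)$.

It follows that $\operatorname{RHom}(A,L)^*\cong\operatorname{RHom}(C(-3),A)$ is concentrated in degree $0$. The derived fibres of $L$ lie in degrees $[0,1]$ by the first triangle, and in degrees $[-1,0]$ by the second. So $L$ is a bundle and the triangles are short exact sequences. These sequences give $\mu(A)<\mu(L)<\mu(B)$. ∎

Thus $B$ generates $C$ with a kernel generated by $A$. By rotation, $A$ generates $B$ with a kernel generated by $C(-3)$. By duality there is also a triad $(B,L'',C)$, and each of $A,B$ is a subbundle of a power of its successor. We call $(A,L,B)$ and $(B,L'',C)$ the left and right *subdivisions* of the triad.

The right subdivision of $(\mathcal O(3),\mathcal O(4),\mathcal O(5))$ is $(\mathcal O(4),E_1,\mathcal O(5))$, where $E_1=T_{\mathbb P^2}(3)$ has rank $2$. Its left subdivision is $(\mathcal O(4),E_0,E_1)$, where
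$$0\to E_0\to E_1^3\to\mathcal O(5)\to0.\tag{5.2}$$
So $E_0$ has rank $5$. One more right subdivision gives a triad $(E_0,E_{1/2},E_1)$. Repeated subdivision now defines bundles $E_r$ for all $r\in\mathbb D$, with strictly increasing slopes.

Let $\Gamma\subset\mathbb P^2$ be **any** cubic divisor, possibly reducible or non-reduced. Let $N$ be an ample line bundle on $\Gamma$ that admits an injection $\mathcal O_\Gamma\to N$. Write $\bar E_r=E_r|_\Gamma$.

**Lemma 5.2.**

1. *$\mathcal O_\Gamma(4)$ generates each $\bar E_r$. Any $r<s$ are joined by a finite increasing chain whose consecutive members $r'<s'$ fit into exact sequences*
$$0\to K\to\bar E_{r'}^m\to\bar E_{s'}\to0$$
*with $K$ generated by $\mathcal O_\Gamma(1)$.*
2. *If $\mathcal O_\Gamma(1)$ generates $K$, then $H^1(K\otimes N^i)=0$ for $i\ge0$.*
3. *$\operatorname{Hom}(\bar E_s,\bar E_r)=0$ for $r<s$.*
4. *$\operatorname{Hom}(\bar E_r,\bar E_s\otimes N^{-i})=0$ for all $r,s$ and all $i\ge1$.*

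*Proof.* (1) This follows from the remarks after Lemma 5.1, since consecutive dyadic numbers of a given level index adjacent members of a triad.

(2) The functor $H^1$ is right exact on a curve, and $\omega_\Gamma\cong\mathcal O_\Gamma$. The dual of $H^1(\mathcal O_\Gamma(1)\otimes N^i)$ is $H^0(\mathcal O_\Gamma(-1)\otimes N^{-i})$, which embeds in $H^0(\mathcal O_\Gamma(-1))=0$.

(3) Suppose $\psi:\bar E_s\to\bar E_r$ is nonzero. Since $\bar E_r$ generates $\bar E_s$, some composite $\bar E_r\to\bar E_s\xrightarrow{\psi}\bar E_r$ is nonzero. Both bundles are simple by (5.1), so they are isomorphic. But $\chi(\bar E_r)/\operatorname{rank}E_r=3\mu(E_r)$ determines $r$.

(4) The bundle $E_0$ generates $E_r$, and $E_s$ is a subbundle of a power of $E_1$. So a nonzero map as in (4) would give a nonzero map $\bar E_0\to\bar E_1\otimes N^{-1}\subset\bar E_1$. This map vanishes on the fibre at any zero of the section of $N$, and such a zero exists because $N$ is ample.

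By (5.1), the map extends to a map $E_0\to E_1$. By (5.2) and $\operatorname{RHom}(\mathcal O(5),E_1)=0$, it is the restriction of a split surjection $E_1^3\to E_1$. The kernel of that surjection has rank $4$, so it cannot contain a fibre of the rank $5$ subbundle $E_0$. This is a contradiction. ∎

**Corollary 5.3.** *There are nonzero finite-dimensional modules $V_r$, for $r\in\mathbb D$, over the free algebra $k\langle\xi,\eta\rangle$, such that for $r<s$ the module $V_r$ generates $V_s$ and $\operatorname{Hom}(V_s,V_r)=0$.*

*Proof.* Take $N=\mathcal O_\Gamma(1)$. Let $W_r$ be the representation
$$H^0(\bar E_r)\otimes H^0(\mathbb P^2,\mathcal O(1))\to H^0(\bar E_r(1))$$
of the three-arrow Kronecker quiver. By Lemma 5.2(1),(2), $W_r$ generates $W_s$ for $r<s$.

Also $H^1(\bar E_r(-1))=0$, so $\bar E_r$ is $0$-regular on $\mathbb P^2$. Hence $\bigoplus_{j\ge0}H^0(\bar E_r(j))$ has a linear presentation. Every map $W_s\to W_r$ therefore comes from a map of sheaves, and it vanishes for $r<s$ by Lemma 5.2(3).

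Finally, the finite-dimensional modules over any finitely generated algebra embed fully and exactly into those over $k\langle\xi,\eta\rangle$ (Brenner; see [SS, Ch. XIX]). Let $V_r$ be the image of $W_r$. ∎

## 6. The elliptic cases

**Proposition 6.1.** *A series $f\in k[[x,y,z]]$ is unranked in each of the following cases:*

* (E1) *$f$ has order $3$;*
* (E2) *$f=z^2+g(x,y)$ with $g$ of order $4$;*
* (E3) *$f=z^2+g(x,y)$ with $g\in(x,y^2)^3$ of order $3$.*

We lift bundles from an exceptional curve, an idea due to Kahn [Ka]. We do not assume that $R$ is normal or reduced.

*Proof.* **Step 1: a weighted blow-up.** Give $(x,y,z)$ the weights $(1,1,1)$, $(1,1,2)$ and $(2,1,3)$ in the three cases. Let $I_j\subseteq R$ be the ideal generated by the monomials of weight at least $j$, and put $Y=\operatorname{Proj}\bigoplus_jI_j$.

The projective morphism $Y\to\operatorname{Spec}R$ is an isomorphism over the punctured spectrum $U$. The complement of $U$ in $Y$ is the support of
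$$\Gamma=\operatorname{Proj}k[x,y,z]/(f_0),$$
where $f_0$ is the weighted initial form of $f$. The ideal sheaf of $\Gamma$ is $\mathcal I=\mathcal O_Y(1)$.

At each point of $\Gamma$, the weights of the nonvanishing coordinates have greatest common divisor $1$. So the Rees algebra locally has a unit of degree $1$. All closed points of $Y$ lie on $\Gamma$, so $\mathcal I$ is invertible and ample. The ample line bundle $N=\mathcal I|_\Gamma$ has an injective section, given by a general linear form in (E1) and by $y$ in the other cases.

**Step 2: $\Gamma$ is isomorphic to a plane cubic.** This is clear in (E1).

In (E3), $f_0=z^2+c_0x^3+c_1x^2y^2+c_2xy^4+c_3y^6$ with $c_0\ne0$, so $f_0$ is irreducible. The third Veronese subring of $k[x,y,z]/(f_0)$ is generated by $u=xy$, $w=y^3$ and $z$. It is the coordinate ring of the irreducible cubic
$$wz^2+c_0u^3+c_1u^2w+c_2uw^2+c_3w^3=0.$$

In (E2), change $x,y$ linearly and complete the square to write $f_0=z^2-q^2-y^3\ell$. Here $q$ is a quadratic form monic in $x$, and $\ell$ is a linear form. The formulas
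$$(xy:y^2:z-q)=(x(z+q):y(z+q):y^2\ell)$$
define a morphism from $\Gamma$ to the cubic $yv^2+2qv=y^2\ell$ in the coordinates $(x:y:v)$. It is an isomorphism where $y\ne0$, with inverse $z=yv+q$. Each curve has exactly two further points. These points are smooth and correspond bijectively, so the morphism is an isomorphism.

Thus Lemma 5.2 applies to $(\Gamma,N)$. We shall also use the following consequence of Serre vanishing and descending induction, for a bundle $\mathcal F$ on $Y$:
$$H^1(\Gamma,\mathcal F|_\Gamma\otimes N^i)=0\ \text{ for all }i\ge j\quad\Longrightarrow\quad H^1(Y,\mathcal I^j\mathcal F)=0.\tag{6.1}$$

**Step 3: the modules.** The obstructions to extending $\bar E_r$ over the successive thickenings of $\Gamma$ lie in $H^2$ of a curve, so they vanish. By Grothendieck's existence theorem, $\bar E_r$ extends to a bundle $\mathcal E_r$ on $Y$. Put
$$M_r=H^0(U,\mathcal E_r)\ \supseteq\ A_r=H^0(Y,\mathcal E_r)\ \supseteq\ B_r=H^0(Y,\mathcal I\mathcal E_r).$$
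Since $\dim R=2$, the module $A_r^{**}$ is MCM. Its sheaf on $U$ is $\mathcal E_r|_U$, so it equals $M_r$. Thus $M_r\in\mathcal C$, and
$$\operatorname{Hom}_R(M_r,M_s)=\operatorname{Hom}_U(\mathcal E_r,\mathcal E_s)=\bigcup_{i\ge0}\operatorname{Hom}_Y(\mathcal E_r,\mathcal I^{-i}\mathcal E_s).$$
The successive quotients in this union vanish by Lemma 5.2(4). Hence
$$\operatorname{Hom}_R(M_r,M_s)=\operatorname{Hom}_Y(\mathcal E_r,\mathcal E_s).$$
So every homomorphism sends $A_r$ into $A_s$ and $B_r$ into $B_s$. If $r>s$, it sends $A_r$ into $B_s$, by Lemma 5.2(3).

**Step 4: the criterion.** Serre duality, Lemma 5.2(4) and (6.1) give
$$H^1(Y,\mathcal I\,\mathcal Hom(\mathcal E_r,\mathcal E_s))=0.$$
So every map $\bar E_r\to\bar E_s$ lifts to $Y$. By Nakayama's lemma, each sequence in Lemma 5.2(1) lifts to an exact sequence
$$0\to\mathcal K\to\mathcal E_{r'}^m\to\mathcal E_{s'}\to0.$$
Lemma 5.2(2) and (6.1) give $H^1(\mathcal K)=H^1(\mathcal I\mathcal K)=0$. Consequently, for $r\le s$, the images of $A_r$ under all maps $M_r\to M_s$ span $A_s$, and the images of $B_r$ span $B_s$. In the same way $H^1(\mathcal I\mathcal E_r)=0$, so $A_r/B_r=H^0(\bar E_r)\ne0$.

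Define $H\in\mathcal A$ by
$$H(M)=M\Big/\sum_{\varphi:M_0\to M}\varphi(B_0).$$
Then $H(M_r)=M_r/B_r$, and Lemma 4.1 applies with $T_r=A_r/B_r$. ∎

## 7. The remaining cases

Let $P=k[x_1,\dots,x_n]$ have its standard grading. Let $\widehat P$ be its completion, with maximal ideal $\mathfrak n$.

Fix $e\geq1$ and linearly independent forms $q_0,q_1,q_2\in P_e$. For a finite-dimensional $k\langle\xi,\eta\rangle$-module $V$ put
$$N(V)=\operatorname{coker}\big(q_0+q_1\xi+q_2\eta:\ V\otimes P(-e)\to V\otimes P\big),\qquad L(V)=N(V)/N(V)_{>e}.$$
The module $L(V)$ has finite length and is generated by $L(V)_0=V$. The functor $L$ preserves surjections. Comparing coefficients of $q_0,q_1,q_2$ gives
$$\operatorname{Hom}_P(L(V),L(V'))_0=\operatorname{Hom}_{k\langle\xi,\eta\rangle}(V,V').\tag{7.1}$$
Let $(F,\partial)$ be the minimal graded free resolution of $L(V)$. Since $L(V)$ lives in degrees $0,\dots,e$,
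$$F_l\text{ is generated in degrees between }l\text{ and }l+e.\tag{7.2}$$

**Proposition 7.1.** *If $n\ge2$, then $z^2\in\widehat P[[z]]$ is unranked.*

*Proof.* Take $e=2$. Let $M_r$ be the completion of the total module of the resolution of $L(V_r)$, with $z$ acting as $\partial$. It is free over $\widehat P$, hence MCM.

Put $H(M)=(\ker z/zM)\otimes k$. Then $H(M_r)=V_r$. By (7.1), the maps $V_r\to V_s$ induced by homomorphisms $M_r\to M_s$ are exactly the $k\langle\xi,\eta\rangle$-linear ones. Apply Corollary 5.3 and Lemma 4.1 with $T_r=V_r$. ∎

**Proposition 7.2.** *A nonzero $g\in\mathfrak n^h$ is unranked in each of the following cases:*
$$\text{(W1) } n\ge4,\ h=3;\qquad\text{(W2) } n=3,\ h=4;\qquad\text{(W3) } n=2,\ h=5.$$

*Proof.* In (W1) and (W2) take $e=1$ and $(q_0,q_1,q_2)=(x_1,x_2,x_3)$. In (W3) take $e=2$. In all cases $h\ge e+2$. Write $L=L(V)$ and $L'=L(V')$, and similarly for other notation.

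**Step 1: an Ext vanishing.** We claim that
$$\operatorname{Ext}_P^{2i}(L,L')_j=0\quad\text{if }j+ih\le0\text{ and }(i,j)\neq(0,0).\tag{7.3}$$
For $i=0$ this holds because $L$ is generated in degree $0$. For $i\ge1$, nonvanishing and (7.2) force $ih\le-j\le2i+e$. This leaves only case (W1), with $i=1$ and $j=-3$.

In that case the matrix presenting $N'=N(V')$ has nonzero determinant. So $N'$ has depth $n-1\ge3$, and $\operatorname{Ext}^2(L,N')=0$. Hence $\operatorname{Ext}^2(L,L')_{-3}$ embeds in $\operatorname{Ext}^3(L,N'_{\ge2})_{-3}$. The latter is zero because $F_3$ is generated in degrees at most $4$.

**Step 2: matrix factorizations.** Let $\mathcal H_j^p$ be the space of maps $F_\bullet\to F'_{\bullet-p}$ of internal degree $j$, and put $\mathcal H^p_{\ge j}=\prod_{j'\ge j}\mathcal H^p_{j'}$. The differential $\delta=[\partial,-]$ has cohomology $\operatorname{Ext}_P^p(L,L')_j$. In particular, it is exact in degrees $p<0$.

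We use the higher homotopies of Shamash and Eisenbud [Ei], keeping track of degrees. Take $F'=F$. Each homogeneous component of $g$ kills $L$, so $g\cdot\mathrm{id}=\delta\sigma_1$ for some $\sigma_1\in\mathcal H^{-1}_{\ge h}$. For $i\ge2$ we can inductively solve
$$\delta\sigma_i=-\sum_{0<l<i}\sigma_l\sigma_{i-l},\qquad\sigma_i\in\mathcal H^{1-2i}_{\ge ih},$$
because the right side is a cycle of negative cohomological degree.

Then $D=\partial+\sum\sigma_i$ is an odd endomorphism of the completion $\widehat F$, and $D^2=g$. Its entries lie in $\mathfrak n$, by (7.2) and the inequality $ih>2i-1+e$. So
$$M(V)=\operatorname{coker}(D:\widehat F_{\rm even}\to\widehat F_{\rm odd})$$
is MCM over $\widehat P/(g)$, and $M(V)\otimes k=F_{\rm odd}\otimes k$.

Every homomorphism $M(V)\to M(V')$ comes from an even cycle for $[D,-]$. Homotopic cycles induce the same map modulo $\mathfrak n$.

A degree zero map $L\to L'$ lifts to a chain map $\alpha_0\in\mathcal H_0^0$. This extends to a $[D,-]$-cycle
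$$\alpha_0+\alpha_1+\cdots,\qquad\alpha_i\in\mathcal H^{-2i}_{\ge ih},\tag{7.4}$$
because the successive obstructions are $\delta$-cycles in $\mathcal H^{1-2i}_{\ge ih}$.

**Step 3: normal form of a morphism.** Give $\mathcal H^p_j$ the *weight* $j+ph/2$. Then $\partial$ has weight $h/2$, and every component of every $\sigma_i$ has weight at least $h/2$.

*Claim. Every even $[D,-]$-cycle $\varphi$ is homotopic to one whose components all have weight $\ge0$. If $\operatorname{Hom}(V,V')=0$, it is homotopic to one whose components all have weight $>0$.*

Order the bidegrees by increasing weight and, for equal weight, by decreasing $p$. The first nonzero component $\varphi_0$ of $\varphi$ is a $\delta$-cycle. If $\varphi_0=\delta\psi$ with $\psi$ homogeneous, then $\varphi-[D,\psi]$ starts strictly later in this order.

By (7.3), such a $\psi$ exists when the weight of $\varphi_0$ is negative. By (7.3) and (7.1), it also exists in weight zero if $\operatorname{Hom}(V,V')=0$. Only finitely many nonzero spaces $\mathcal H_j^p$ have weight at most $0$, so the process terminates. This proves the claim.

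**Step 4: the criterion.** Put
$$T(V)=(F_1\otimes k)_{e+1}=\operatorname{Tor}_1^P(L,k)_{e+1}\subseteq M(V)\otimes k.$$
Since $L_{e+1}=0$, the Koszul complex gives
$$T(V)=\operatorname{coker}\Big(\textstyle\bigwedge^2P_1\otimes L_{e-1}\to P_1\otimes L_e\Big).$$
So $T$ preserves surjections. Its dimension is at least $\binom n2\dim V$ if $e=1$, and at least $2\dim V$ if $e=2$. In particular $T(V)\ne0$ for $V\ne0$.

Consider a component in $\mathcal H_j^p$ with $p$ even and weight $\ge0$. It kills $F_1$ if $p>0$. If $p=-2i\le0$, then $j\ge ih$, and the component sends a generator of $F_1$ of degree $e+1$ into $(F'_{1+2i})_{e+1+j}$. By (7.2), the image lies in $\mathfrak nF'$ unless $j\le2i$. Since $h\geq3$, this forces $i=j=0$.

Thus a cycle of weight $\ge0$ acts on $T(V)$ only through its component in $\mathcal H_0^0$. By Step 3, every homomorphism $M(V)\to M(V')$ sends $T(V)$ into $T(V')$, and it kills $T(V)$ if $\operatorname{Hom}(V,V')=0$. By (7.4), every map $T(\alpha)$ with $\alpha:V\to V'$ is induced in this way.

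Now Corollary 5.3 and Lemma 4.1 apply, with $H=-\otimes k$, $M_r=M(V_r)$ and $T_r=T(V_r)$. ∎

## 8. Proof of Theorem A

The first row follows from Proposition 2.2, (Z2) and [Hi]. The second was proved in §3. By Lemma 4.2(1), it remains to show that $f$ is unranked unless $R$ has finite CM type or is of type $A_\infty$ or $D_\infty$.

By the splitting lemma we may write
$$f=g(x_1,\dots,x_n)+z_1^2+\dots+z_m^2,\qquad g\in\mathfrak n^3.$$
Adding squares to a nonzero series preserves finite CM type [Kn]. It also preserves being unranked, by Lemma 4.2(2).

If $n\le1$, then $R$ is of type $A_l$ for some finite $l$, and so has finite CM type, or it is of type $A_\infty$. If $n\ge2$ and $g=0$, then $m\geq1$ and Proposition 7.1 applies. For $g\ne0$, the following cases are already settled.

| $n$ | order of $g$ | result used |
|---|---|---|
| $\ge4$ | $\ge3$ | (W1) |
| $3$ | $\ge4$ | (W2) |
| $3$ | $3$ | (E1) |
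| $2$ | $\ge5$ | (W3) |
| $2$ | $4$ | (E2) |

There remains $g\in k[[x,y]]$ of order $3$.

Suppose first that $g$ is not reduced. In suitable coordinates $g=x^2w$ with $w$ of order $1$. If $x,w$ form a coordinate system, then $R$ is of type $D_\infty$. Otherwise $w\in(x,y^2)$, and (E3) applies.

Now suppose that $g$ is reduced. Put $A=k[[x,y]]/(g)$, with maximal ideal $\mathfrak a$ and normalization $\bar A$, and put $W=k[[y]]$. After a linear change of coordinates, Weierstrass preparation shows that $g$ is a unit times
$$x^3+c_1x^2+c_2x+c_3,\qquad c_i\in y^iW.$$
So $u=x/y$ lies in $\bar A$, we have $\mathfrak a\bar A=y\bar A$, and $\dim_k\bar A/y\bar A=3$.

By the Drozd–Roiter criterion [LW, Ch. 4], $A$ has finite CM type if $\bar A$ needs at most three generators and $(\mathfrak a\bar A+A)/A$ is cyclic. The first condition holds. Moreover,
$$(\mathfrak a\bar A+A)/A\cong y\bar A/\mathfrak a\cong\bar A/(W+Wu+Wyu^2).$$
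This module is cyclic unless $1$ and $u$ are linearly dependent in $\bar A/y\bar A$.

In the dependent case, replace $x$ by a suitable $x-\lambda y$ so that $x/y^2\in\bar A$. The characteristic polynomial of $x/y^2$ over $k((y))$ then has coefficients in $W$. This means that $c_i\in y^{2i}W$. Hence $g\in(x,y^2)^3$, and (E3) applies. This completes the proof of Theorem A. ∎
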